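\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
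\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Reconstruction from a late-time tail]{Reconstruction of stationary spacetimes from the late-time tail of a single wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stationary $(3+1)$-dimensional spacetime without ergoregion which equals a rotating subextremal Kerr spacetime at large distances. We show that it is determined up to isometry by one function of one variable: the signal which one distant observer receives from one flash. Only the late-time asymptotics of the signal are needed. The source, the mass, the angular momentum, and any reflecting obstacles are unknown, and the metric is subject to no convexity, non-trapping, analyticity, or genericity assumption. The proof rests on the rational independence of the Floquet exponents of the radial wave equation on Kerr, which we establish by working modulo large primes.
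\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a stationary spacetime which agrees with a Kerr metric at large distances. We ask how much of it a single distant observer can reconstruct from a single wave, emitted by a source which the observer neither controls nor knows. Our starting point is the work of Hintz and Uhlmann \cite{HU}. Following Kurylev, Lassas, and Uhlmann \cite{KLU}, they recover the conformal structure of a region from the traces which reflected light cones leave on a timelike boundary. This requires a separately recorded source at every point of the region, and observers throughout an open subset of the boundary. We show that for a stationary rotating spacetime, one source and one observer suffice, and that they determine the metric itself.

For a simple example, start with the region $r\geq 3\fm$ of a Kerr spacetime of mass $\fm$, bounded by a mirror. Deform the mirror and the metric in a bounded region of space, keeping them stationary and creating no ergoregion. Set off a flash somewhere outside. A distant observer sees a main burst and some echoes, followed by a slowly decaying tail. We prove that this tail determines the deformation.

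We work with the following class of spacetimes. Write $x=r\omega\in\R^3$ in polar coordinates, with $\omega=(\theta,\phi)\in\Sph^2$.

\begin{definition}
Let $X\subset\R^3$ be the complement of finitely many (possibly zero) bounded smooth domains with disjoint closures. Assume that $X$ is connected, and let $M=\R_t\times X$. A smooth Lorentzian metric $g$ on $M$ is \emph{admissible} if
\begin{enumerate}
\item $g$ is independent of $t$, and both $\pa_t$ and $dt$ are timelike;
\item for some $R_0$, the restriction of $g$ to $r\geq R_0$ is the Kerr metric in Boyer--Lindquist coordinates, with mass $\fm$ and specific angular momentum $\fa$ satisfying $0<\fa<\fm$.
\end{enumerate}
\end{definition}

Necessarily $R_0>2\fm$. A \emph{source} is a compactly supported distribution $f$ on $M^\circ$ whose wave front set contains no lightlike covector. Examples are test functions, and \emph{flashes} $\chi(t)\delta_q(x)$ with $q\in X^\circ$ and $0\neq\chi\in C_c^\infty(\R)$. Let $u$ solve
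\[
  \Box_g u=f,\qquad u|_{\pa M}=0,\qquad u=0\ \text{for}\ t\ll0 .
\]
Put $\Delta=r^2-2\fm r+\fa^2$, and define $r_*=r+2\fm\log r+o(1)$ by $dr_*=(r^2+\fa^2)\Delta^{-1}dr$. A distant observer in the direction $\omega$ records the \emph{radiation field}
\[
  \cR(s,\omega)=\lim_{r\to\infty}r\,u(s+r_*,r\omega),\qquad s\in\R .
\]
We call $\omega$ \emph{oblique} if $\theta\notin\{0,\pi/2,\pi\}$.

\begin{thm}
\label{ThmIntro}
Let $(M_k,g_k)$, $k=1,2$, be admissible. Let $f_1$ be a flash at a point $q$ in the Kerr region $r>R_0$ of $M_1$, with $q/|q|$ oblique, and let $f_2$ be any source on $M_2$. Suppose that for one oblique direction $\omega_0$,
\begin{equation}
\label{EqTail}
  \cR_1(s,\omega_0)-\cR_2(s,\omega_0)=O(s^{-N})\quad\text{as}\ s\to\infty,\ \text{for all}\ N.
\end{equation}
Then $(\fm_1,\fa_1)=(\fm_2,\fa_2)$, and there is an isometry $\Psi\colon(M_1,g_1)\to(M_2,g_2)$ which commutes with time translations and is the identity for large $r$. Moreover, $\cR_1=\cR_2$ on all of $\R\times\Sph^2$.
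\end{thm}

Thus an asymptotic series in one variable determines an anisotropic metric depending on three variables. The theorem also holds for flashes at almost every point of the unknown region. The full statement, Theorem~\ref{ThmR}, allows any source $f_1$ which excites all spheroidal modes. Rotation is essential: for $\fa=0$ the conclusion is false, even if $\cR$ is known in all directions (Example~\ref{Ex}).

The mechanism is that the curvature of the far region scatters part of the outgoing wave back into the unknown region, and does so differently for each mode. The proof has three steps. First, we expand the Laplace transform of the signal at frequency $\sigma=0$. Logarithms enter through the functions $\sigma^{\pm\delta_j(\sigma)}$, where $\delta_j$ is the Floquet exponent at infinity of the radial equation for the mode $j=(\ell,m)$. Second, we prove that the power series $\delta_j$ are linearly independent over $\Q$, by studying how a large prime enters the denominators of their coefficients. This lets us vary the logarithm attached to each mode separately, as if a separate experiment had been made for each mode. Third, these variations yield the full Dirichlet-to-Neumann map on a large sphere, and a theorem of Eskin \cite{Eskin} gives the isometry.

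We obtain no stability estimate, and we do not treat horizons, ergoregions, or ends which are only asymptotic to Kerr. Unlike \cite{HU,KLU}, we need stationarity. It would be interesting to allow general stationary vacuum ends.

Earlier results with few measurements mostly observe the wave on an open set or a hypersurface. A single source is used in \cite{HLO,FK}, where it is designed to encode infinitely many experiments. Rakesh and Salo \cite{RS} determine a potential from two plane waves; see \cite{ORS} for recent results on Lorentzian metrics. Passive measurements of one wave are studied in \cite{KL} under structural assumptions on the medium, and in \cite{FKr} under spectral assumptions. A family of unlabelled point sources is used in \cite{ISTU}. Results for a receiver at one point, such as \cite{Vashisth}, impose restrictions like radial symmetry. The recovery of a black hole mass from one quasinormal mode is the subject of \cite{UW}. We know of no earlier result in which a general metric is determined by one time series from a point source.

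On the direct side, late-time tails go back to Price \cite{Price}; see \cite{Hintz} for sharp asymptotics and \cite{CKO} for logarithmic corrections on Kerr. The number $\ell+\delta_j$ is the renormalized angular momentum of Leaver \cite{Leaver} and Mano--Suzuki--Takasugi \cite{MST}, from whom we take the use of continued fractions. Its interpretation through monodromy is discussed in \cite{Nasipak}. Separating terms by their branching behavior is also the idea behind the entanglement principle for fractional Laplacians \cite{FKU}.

In \S\ref{SubsecRad}--\ref{SubsecFloq} we set up radiation fields and Floquet exponents. The independence of the exponents is proved in \S\ref{SubsecInd}, and outgoing solutions are analyzed in \S\ref{SubsecOut}. The reconstruction is carried out in \S\ref{SecR}.

\section{Analytic preliminaries}

We identify meromorphic germs at $\sigma=0$ with their Laurent series, and write $\ord$ for the order of vanishing in $\sigma$.

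\subsection{Radiation fields and separation of variables}
\label{SubsecRad}

For $r\geq R_0$,
\begin{equation}
\label{EqBox}
  (r^2+\fa^2\cos^2\theta)\Box_g=\pa_r\Delta\pa_r-\frac{(r^2+\fa^2)^2\pa_t^2+4\fm\fa r\pa_t\pa_\phi+\fa^2\pa_\phi^2}{\Delta}+Q,
\end{equation}
where $Q=\Delta_{\Sph^2}+\fa^2\sin^2\theta\,\pa_t^2$ commutes with the right hand side. Denote Laplace transforms by $\hat u(\sigma,x)=\int e^{-\sigma t}u(t,x)\,dt$.

\begin{lemma}
\label{LemmaRad}
The radiation field exists, is smooth, and vanishes for $s\ll0$. Its derivatives grow at most polynomially. For $\sigma>0$ we have $\hat\cR(\sigma,\omega)=\lim_{r\to\infty}re^{\sigma r_*}\hat u(\sigma,r\omega)$ in $C^\infty(\Sph^2)$.
\end{lemma}
\begin{proof}
Since $\Box_g$ is elliptic on the wave front set of $f$, we may subtract a compactly supported distribution from $u$ and assume that $f$ is smooth. The $\pa_t$-energy is coercive, and is conserved at late times. By commuting with $\pa_t$, and using Hardy's inequality and elliptic estimates, we see that all derivatives of $u$ are bounded on spatially compact sets.

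Let $v$ be obtained from $u$ by cutting off to large $r$ and applying powers of $\pa_t$ and $Q$. Then $\Box_gv$ is bounded and has spatially compact support. Along future causal curves, $t-r_*$ decreases by at most a constant. Hence $v$ vanishes for $t-r_*\ll0$, and its values on $\{t-r_*\leq s\}$ depend only on $\Box_gv$ in $\{t\leq s+C\}$. The energy of $v$ on the part $\{t-r_*\leq s\}$ of any time slice is therefore $O(\langle s\rangle^2)$. Integrating $\pa_rv$ gives $\|rv\|_{L^2(\Sph^2)}=O(\langle s\rangle^2)$ at $t-r_*=s$, uniformly in $r$.

Thus $\psi=(r^2+\fa^2)^{1/2}u$ and all its derivatives in $(t,\omega)$ are $O(\langle s\rangle^2)$. Now \eqref{EqBox} gives $(\pa_t^2-\pa_{r_*}^2)\psi=O(r^{-2}\langle s\rangle^2)$. Integrating along incoming lines yields $(\pa_t+\pa_{r_*})\psi=O(r^{-2})$, locally uniformly in $s$. So $\psi$ converges as $r\to\infty$ with $s$ fixed, and so do its derivatives. The last claim follows by dominated convergence.
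\end{proof}

A \emph{mode} is a pair of integers $j=(\ell,m)$ with $|m|\leq\ell$. Let $E_j(\sigma)$ and $S_j(\omega;\sigma)$ be the eigenvalue and normalized eigenfunction of $-\Delta_{\Sph^2}-\fa^2\sigma^2\sin^2\theta$ which continue $\ell(\ell+1)$ and the spherical harmonic $Y_j$. For fixed $m$ the eigenvalues are simple, so $E_j$ and $S_j$ are real analytic in $\sigma\in\R$. First order perturbation theory gives
\begin{equation}
\label{EqE}
  e_j:=E_j-\lambda=-2\fa^2\sigma^2\,\frac{\lambda+m^2-1}{4\lambda-3}+O(\sigma^4),\qquad\lambda=\ell(\ell+1).
\end{equation}

\begin{lemma}
\label{LemmaSph}
\begin{enumerate}
\item The functions $e_j$ and $S_j\in L^2(\Sph^2)$ are holomorphic and uniformly bounded on a disc around $\sigma=0$ which is independent of $j$. Near $\sigma=0$, the map $\cU(\sigma)\colon Y_j\mapsto S_j$ is a holomorphic family of invertible operators on $H^{\pm1/2}(\Sph^2)$.
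\item If $\omega$ is oblique, then no germ $\sigma\mapsto S_j(\omega;\sigma)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $m$, the unperturbed eigenvalues have gaps of size at least $2$, and the perturbation has norm at most $|\fa\sigma|^2$. This gives the uniform disc. Since $\sin^2\theta$ changes $\ell$ by at most $2$, the entry of $\cU$ between $(\ell,m)$ and $(\ell',m)$ vanishes to order $|\ell-\ell'|$. The Schwarz lemma and Schur's test now prove (1).

By the min-max principle, with test functions supported near the equator, the eigenvalue $E_j+\fa^2\sigma^2$ of $-\Delta_{\Sph^2}+\fa^2\sigma^2\cos^2\theta$ is $o(\sigma^2)$ as $\sigma\to\infty$. If $S_j$ vanishes at an oblique point with polar angle $\theta_0$, then it is a Dirichlet eigenfunction on the polar cap through that point. Its eigenvalue is then at least $\fa^2\sigma^2\cos^2\theta_0$, which is impossible for large $\sigma$. Analyticity gives (2).
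\end{proof}

Put
\[
  \eps=2\fm\sigma,\qquad\tau=2i\fa m\sigma,\qquad\kappa(r)=(r^2+\fa^2)\sigma+i\fa m .
\]
The radial equation is
\begin{equation}
\label{EqODE}
  (\Delta H')'=(\kappa^2/\Delta+E-\tau)H,\qquad E=E_j(\sigma).
\end{equation}
For $\sigma>0$, let $H_j(r;\sigma)$ be its solution with $H_j\sim r^{-1-\eps}e^{-\sigma r}$ as $r\to\infty$. By Lemma~\ref{LemmaRad}, outside a ball containing the source and $\{r\leq R_0\}$,
\begin{equation}
\label{EqModes}
  \hat u=\sum_jc_j(\sigma)H_jS_j,\qquad\text{where}\quad\hat\cR=\sum_jc_j(\sigma)S_j .
\end{equation}
The coefficients $c_j$ are real analytic on $(0,\infty)$.

\subsection{Floquet exponents}
\label{SubsecFloq}

The \emph{monodromy} of \eqref{EqODE} is the continuation of solutions once around a large circle in the complex $r$-plane. It has determinant $1$, since Wronskians are multiples of $1/\Delta$. For now we treat $E=\ell(\ell+1)+e$ as a free parameter, and also allow $\fm=0$.

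Write $\Delta=(r-r_+)(r-r_-)$, $w=r_+-r_-$, and $z=r-r_+$. The substitution $H=y\exp(-\int\kappa/\Delta)$ turns \eqref{EqODE} into
\[
  (\Delta y')'-2\kappa y'-(\kappa'+E-\tau)y=0 .
\]
For $\mu=\nu+\eps$, the operator on the left maps $z^\mu$ to
\begin{equation}
\label{EqRec}
  -2\sigma(\mu+1)z^{\mu+1}+d(\nu)z^\mu+\mu\bigl(w\mu-2\kappa(r_+)\bigr)z^{\mu-1}.
\end{equation}
On series $y=\sum_{s\in\Z}y_sz^{s+x+\eps}$, $x\in\C$, it thus acts by a tridiagonal matrix. The diagonal entry at the \emph{site} $s$ is $d(s+x)$, and the two entries linking $s$ and $s+1$ have product $b(s+x)$, where
\begin{align*}
  d(\nu)&=\nu(\nu+1)-E-w\sigma(2\nu+1+2\eps)-\eps^2+\tau,\\
  b(\nu)&=-2(\nu+1+\eps)^2\bigl(w\sigma(\nu+1)-\eps^2-\tau\bigr).
\end{align*}
Note that $b$ is divisible by $\sigma$. Abbreviate $d_s=d(s+x)$ and $b_s=b(s+x)$.

At $(x,e,\sigma)=0$ we have $d_s=(s-\ell)(s+\ell+1)$, which vanishes only at the sites $\ell$ and $-\ell-1$. We eliminate all other sites. Since $b_s/(d_sd_{s+1})=O(|\sigma|/\langle s\rangle)$ away from these two, the continued fractions
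\[
  U=d_\ell-\cfrac{b_\ell}{d_{\ell+1}-\cfrac{b_{\ell+1}}{d_{\ell+2}-\cdots}}\ ,\qquad
  V=d_{-\ell-1}-\cfrac{b_{-\ell-2}}{d_{-\ell-2}-\cfrac{b_{-\ell-3}}{d_{-\ell-3}-\cdots}}
\]
converge to holomorphic functions of $(x,e,\sigma)$ near $0$. Let $\sD$ be the determinant on the sites $-\ell,\ldots,\ell-1$, and let $\sD^+$, resp.\ $\sD^-$, be the same determinant without the last, resp.\ first, site. (For $\ell=0$, put $\sD=1$ and $\sD^\pm=0$.) The Schur complement on the two remaining sites has determinant $\sF=\sA\sB-\sC$, where
\[
  \sA=U-b_{\ell-1}\frac{\sD^+}{\sD},\qquad\sB=V-b_{-\ell-1}\frac{\sD^-}{\sD},\qquad\sC=\sD^{-2}\prod_{s=-\ell-1}^{\ell-1}b_s .
\]
If $\sF=0$, we obtain a non-zero solution with $y_{s+1}=O(y_s/s)$ as $s\to\infty$ and $y_{s-1}=O(y_s)$ as $s\to-\infty$. The series converges for large $|z|$. As $\exp(-\int\kappa/\Delta)$ has multiplier $e^{-2\pi i\eps}$, we conclude:
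\begin{equation}
\label{EqRoot}
  \sF(x,e,\sigma)=0\quad\Longrightarrow\quad e^{2\pi ix}\ \text{is an eigenvalue of the monodromy.}
\end{equation}

\begin{prop}
\label{PropFloq}
Let $0<\fa<\fm$. For each mode there is a holomorphic germ $\delta_j(\sigma)$ such that $\sF(x,e_j(\sigma),\sigma)$ is a unit times $x^2-\delta_j^2$. The monodromy has eigenvalues $e^{\pm2\pi i\delta_j}$, and
\begin{equation}
\label{EqDelta}
  \delta_{(0,0)}=\alpha_0\eps^2+O(\sigma^3),\qquad\delta_j=\alpha_\ell\eps^2-\beta_\ell\eps^2\tau+O(\sigma^4)\quad(\ell\geq1),
\end{equation}
with rational numbers $\alpha_0>\alpha_1>\cdots>0$ and $\beta_\ell>0$. In particular, the $\delta_j$ are pairwise distinct.
\end{prop}

Such expansions are known \cite{MST,CKO}. We derive them because the cases $\ell=0,1$ are exceptional.

\begin{proof}
For $\ell=0$, $e=e_j$, and $x=O(\sigma^2)$, two levels of the continued fractions give
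\[
  \sA=x-\tfrac{11}6\eps^2+O(\sigma^3),\qquad\sB=-x-\tfrac{11}6\eps^2+O(\sigma^3),\qquad\sC=2\eps^4+O(\sigma^5).
\]
Hence $\sF=(\tfrac76\eps^2)^2-x^2+O(\sigma^5)$.

Let $\ell\geq1$. For fixed small $x\neq0$, the equation $\sF=0$ has two solutions $E=\cE(\nu,\sigma)$, $\nu=\ell\pm x$, with $\cE(\nu,0)=\lambda:=\nu(\nu+1)$. To expand them, put $\xi=\sigma(r-\fm)$ and $\psi=\Delta^{1/2}H$. On $|\xi|=1$, equation \eqref{EqODE} reads
\begin{gather*}
  \pa_\xi^2\psi=\Bigl(1+\frac{2\eps}\xi+\frac{E+2\eps^2}{\xi^2}+\frac{v_3}{\xi^3}+\frac{v_4}{\xi^4}+O(\sigma^4)\Bigr)\psi,\\
  v_3=\eps\tau+O(\sigma^3),\qquad v_4=(E-1)(\fm^2-\fa^2)\sigma^2+\tfrac14(\tau+\eps^2)^2 .
\end{gather*}
By \eqref{EqRoot}, it has a solution with multiplier $e^{2\pi i\nu}$. We compare with the Coulomb equation $\psi''=(1+2\eps/\xi+\lambda/\xi^2)\psi$. Let $p=\xi+O(\xi^2)$ be the product of its two Frobenius solutions, and let $I_n=\oint\xi^{-n}p\,d\xi$, so that $I_2\neq0$. Since $2\nu\notin\Z$, first order perturbation theory for a simple eigenvalue gives
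\[
  (\cE+2\eps^2-\lambda)I_2+v_3I_3+v_4I_4=O(\sigma^4).
\]
A product of solutions of $\psi''=v\psi$ satisfies $p'''=4vp'+2v'p$. Integrating this against $1$ and $\xi^{-1}$ gives $\lambda I_3=-\eps I_2$ and $(4\lambda-3)I_4=-2I_2-6\eps I_3$. Therefore $\cE=\cE_3+O(\sigma^4)$, where
\[
  \cE_3(\nu,\sigma)=\lambda-2\eps^2+\frac{2(\lambda-1)(\fm^2-\fa^2)\sigma^2+\tau^2/2}{4\lambda-3}+\frac{5\lambda-3}{\lambda(4\lambda-3)}\eps^2\tau .
\]

Along $E=\cE(\ell+x,\sigma)$ we have $\sA=\sC/\sB$. Here $\sB=-2(2\ell+1)x$ at $\sigma=0$, and $\sC$ is divisible by $\sigma^{2\ell+1}(x+\eps)^2$. So the holomorphic function $\sA|_{E=\cE_3(\ell+x,\sigma)}$ is $O(|x\sigma^3|+|\sigma|^4)$. The same holds for $\sB|_{E=\cE_3(\ell-x,\sigma)}$. Both $\sA$ and $\sB$ have $E$-derivative $-1+O(\sigma)$. For $e=e_j$ and $x=O(\sigma^2)$, we thus get from \eqref{EqE}
\[
  \sF=(2\ell+1)^2(\delta_\circ^2-x^2)(1+O(\sigma))-\sC+O(\sigma^6),
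\]
where, now with $\lambda=\ell(\ell+1)$,
\[
  (2\ell+1)\delta_\circ=\frac{15\lambda-11}{2(4\lambda-3)}\eps^2-\frac{5\lambda-3}{\lambda(4\lambda-3)}\eps^2\tau .
\]
For $\ell\geq2$ we have $\sC=O(\sigma^7)$. For $\ell=1$ we have $\sC=-\frac12\eps^2\tau(w^2\sigma^2-\tau^2)+O(\sigma^6)=-\frac12\eps^4\tau+O(\sigma^6)$.

In all cases, the substitution $x=\sigma^2x'$ and the implicit function theorem give two distinct holomorphic roots of $\sF$. They are opposite, by \eqref{EqRoot} and since the monodromy has determinant $1$. There are no other small roots, as $\sF(x,0,0)$ has a double zero. For $\ell\geq2$, the coefficients $\alpha_\ell,\beta_\ell$ are those of $\delta_\circ$. Moreover $\alpha_0=\frac76$, $\alpha_1=\frac{19}{30}$, and $\beta_1=\frac7{30}-\frac5{114}=\frac{18}{95}$.
\end{proof}

The angular eigenvalue, which is independent of $\fm$ and of the sign of $m$, is governed by the same functions.

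\begin{lemma}
\label{LemmaAng}
For $\fm=0$, $r_\pm=\pm i\fa$, and $m\geq0$, we have $\sA(0,e_j(\sigma),\sigma)=0$, and $\sF(x,e_j(\sigma),\sigma)$ is a unit times $x^2$.
\end{lemma}
\begin{proof}
With $r=i\fa\cos\theta$, equation \eqref{EqODE} becomes the angular equation. Let $e$ be the small solution of $\sA(0,e,\sigma)=0$. The last coefficient in \eqref{EqRec} is $2i\fa\mu(\mu-m)$, so there is an entire solution $y=\sum_{s\geq m}y_sz^s$. Then $H$ is $\sin^m\theta$ times an entire function of $\cos\theta$. It is thus an eigenfunction, and $e=e_j$. The monodromy has the eigenvalue $1$, hence no other. By \eqref{EqRoot}, both small roots of $\sF$ vanish.
\end{proof}

\subsection{Independence of the exponents}
\label{SubsecInd}

\begin{prop}
\label{PropInd}
The set of all germs $\delta_j$, for all modes $j$ and all parameters $0<\fa<\fm$, is linearly independent over $\Q$.
\end{prop}

The idea is that modulo a large prime $P$, the diagonal entry $(s-\ell)(s+\ell+1)$ vanishes again at $s=P-\ell-1$. This gives $\delta_j$ a term with denominator $P+2\delta_j$, which no other exponent can cancel.

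\begin{proof}
Suppose $\sum_kN_k\delta^{(k)}=0$ is a finite relation between distinct germs, with $N_k\in\Z$ and $N_1\neq0$. In Steps 1--3 we treat each of these germs separately and drop the index $k$. Fix a large integer $K$, to be specified in Step 4.

\textit{Step 1: truncation and choice of a prime.} Let $\sF_K(x,e,\sigma)$ be the determinant on the sites $-\ell-1-K,\ldots,\ell+K$. Let $h^+$, resp.\ $h^-$, be its principal minor without the site $-\ell-1$, resp.\ $\ell$. These are polynomials. Modulo $\sigma^K$ they equal $\sF$, $\sA$, $\sB$, respectively, times units of $\C[[x,e,\sigma]]$. Divide $\sF_K$ by $x^2-\delta^2$. By Proposition~\ref{PropFloq} and the uniqueness of Weierstrass division,
\begin{equation}
\label{EqDiv}
  \sF_K(x,e_j,\sigma)\equiv(x^2-\delta^2)\,v(x,\sigma)\mod\sigma^K,
\end{equation}
with a polynomial $v$ satisfying $v(0,0)\neq0$. In the setting of Lemma~\ref{LemmaAng}, the same holds with $\delta=0$.

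Let $\Sigma\subset\C\setminus\{0\}$ be a finite set which contains the parameters $i,\fm,\fa,w$ and the non-zero coefficients of all these polynomials. We also include the non-zero coefficients, up to order $K+2$, of $e_j$, of $\delta$, and of the series \eqref{EqNum} below. Let $\vartheta=2i\fa/w$, computed with the parameters of $\delta^{(1)}$. It is purely imaginary and non-zero, hence irrational.

We claim that for infinitely many primes $P$ there is a homomorphism
\[
  \Z[\vartheta][\Sigma,\Sigma^{-1}]\to\overline{\mathbb F}_P
\]
which sends $\vartheta$ outside $\mathbb F_P$. By \cite[Proposition~5.23]{AM}, any homomorphism $\Z[\vartheta]\to\overline{\mathbb F}_P$ extends, provided it does not annihilate a certain non-zero element which is independent of $P$. If $\vartheta$ is transcendental, the claim follows for all large $P$. If $\vartheta$ is algebraic, that element divides a non-zero integer. By Chebotarev's theorem, the minimal polynomial of $\vartheta$ has a root outside $\mathbb F_P$ for infinitely many $P$. This proves the claim.

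Take such a prime $P$, large compared with $K$, $|N_1|$, and all degrees $\ell$ involved. Let $\cO\subset\C$ be the localization at the kernel of the homomorphism. In this local ring, $P$ is not a unit, whereas the elements of $\Sigma$ and the integers prime to $P$ are units. We call a power series \emph{integral} if its coefficients lie in $\cO$.

\textit{Step 2: the next resonance.} Put $n=P-2\ell-1$. For $\ell<s<\ell+n$, the entry $d_s$ is a unit of $\cO[[x,e,\sigma]]$. So the determinant $\sD_\flat$ on these sites is a unit too. Splitting the continued fraction at the site $\ell+n=P-\ell-1$ gives
\[
  U=U_\flat+\sigma^n\gamma^+g^+,\qquad\sigma^n\gamma^+=-\sD_\flat^{-2}\prod_{s=\ell}^{\ell+n-1}b_s .
\]
Here $U_\flat$ is the fraction cut off before that site, and $g^+$ is the diagonal entry, at that site, of the inverse of the matrix restricted to $s>\ell$. Both $U_\flat$ and $\gamma^+$ are integral. Modulo $\sigma^K$, the entry $g^+$ depends only on the sites within distance $K$, so $g^+\equiv(h^+/\sF_K)(x+P,e,\sigma)$. Likewise
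\[
  V=V_\flat+\sigma^n\gamma^-g^-,\qquad g^-\equiv(h^-/\sF_K)(x-P,e,\sigma)\mod\sigma^K .
\]
Let $\sA_\flat,\sF_\flat$ be the integral series formed with $U_\flat,V_\flat$ in place of $U,V$.

Up to a unit, the constant term of $\gamma^+$ is $\prod_{t=\ell+1}^{P-\ell-1}t^2(wt-2i\fa m)$. For $k=1$, the last factor is $w(t-m\vartheta)$. By the choice of $P$,
\begin{equation}
\label{EqUnit}
  \gamma^+\ \text{is a unit when}\ k=1 .
\end{equation}

\textit{Step 3: denominators.} We begin with $e_j$, in the setting of Lemma~\ref{LemmaAng}. Since $\pa_e\sA_\flat=-1$ at the origin, the equation $\sA_\flat(0,e,\sigma)=0$ has an integral solution $e_\flat$. By \eqref{EqDiv}, $P^2g^+(0,e_j,\sigma)$ is integral modulo $\sigma^K$. From $\sA=\sA_\flat+\sigma^n\gamma^+g^+$ we conclude that
\begin{equation}
\label{EqEInt}
  e_j-e_\flat\in\sigma^nP^{-2}\cO[[\sigma]]\mod\sigma^{n+K}.
\end{equation}

Return to $\fm>0$. At $\sigma=0$, the series $\sigma^{-4}\sF_\flat(\sigma^2x',e_\flat,\sigma)$ equals $(2\ell+1)^2(x_0^2-x'^2)$, where $x_0=4\fm^2\alpha_\ell$ is a unit. So $\sF_\flat(\cdot,e_\flat,\sigma)$ has an integral root $\delta_\flat=x_0\sigma^2+\cdots$. Furthermore, $\sF_\flat(\delta,e_\flat,\sigma)$ is $\sigma^2(\delta-\delta_\flat)$ times a series which modulo $\sigma^K$ is an integral unit. Now insert $x=\delta$ and $e=e_j$ into
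\[
  \sF\equiv\sF_\flat+\sigma^n(\gamma^+g^+\sB+\gamma^-g^-\sA)\mod\sigma^{n+K}.
\]
The left hand side vanishes. Using \eqref{EqDiv} and \eqref{EqEInt}, we obtain, modulo $\sigma^{n-2+K}$,
\begin{equation}
\label{EqPoles}
  \delta-\delta_\flat\equiv\sigma^{n-2}\Bigl(\frac{J_0\,\gamma^+\sB(\delta)\,h^+(\delta+P)}{P(P+2\delta)}+\frac{J_1}{P(P-2\delta)}+\frac{J_2}{P^2}\Bigr).
\end{equation}
Here $J_0,J_1,J_2\in\cO[[\sigma]]$, the series $J_0$ is a unit, and the arguments $e_j,\sigma$ are suppressed. Inside the bracket we may replace $\delta$ and $e_j$ by their truncations modulo $\sigma^K$, which are integral.

\textit{Step 4: isolating one denominator.} By assumption, $\sum_kN_k(\delta^{(k)}-\delta_\flat^{(k)})$ is integral. Write $\delta=\delta^{(1)}$, and multiply this sum by the truncation of
\[
  P^2(P-2\delta)\prod_{k\neq1}\bigl(P^2-4(\delta^{(k)})^2\bigr).
\]
This clears all denominators in \eqref{EqPoles}, for every $k$, except the factor $P+2\delta$ for $k=1$. The numerator of that term is $J_0\gamma^+$ times a polynomial in $P$ with integral coefficients. Replacing $P$ by $-2\delta$ in this polynomial changes the fraction by an integral series, and turns the polynomial into
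\begin{equation}
\label{EqNum}
  \Theta=8N_1\delta^2\,\sB(\delta)\,h^+(-\delta)\prod_{k\neq1}4\bigl(\delta^2-(\delta^{(k)})^2\bigr).
\end{equation}
With $\ell_*$ the largest degree involved, we find that
\begin{equation}
\label{EqContra}
  J_0\gamma^+\Theta/(P+2\delta)\ \text{is integral modulo}\ \sigma^{K-2\ell_*}.
\end{equation}

No factor $b(s\pm\delta)$ of $\sC(\pm\delta)$ is zero. Indeed $\ord\eps=1<\ord\delta$, and $w\sigma(s+1\pm\delta)-\eps^2-\tau$ has order $1$, unless $s=-1$ and $m=0$, when it is $-\eps^2+O(\sigma^3)$. Since $\sA\sB=\sC$ at $x=\pm\delta$, the series $\sB(\delta)$ and $\sA(-\delta)$ are non-zero. Also $\delta\neq\pm\delta^{(k)}$ for $k\neq1$, as all leading coefficients are positive. Hence, for large $K$, the order of $\Theta$ is finite and independent of $K$. Choose $K>\ord\Theta+2\ell_*$. By \eqref{EqUnit} and the choice of $\Sigma$, the leading coefficient of the series in \eqref{EqContra} is a unit divided by $P$. This does not lie in $\cO$, a contradiction.
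\end{proof}

\subsection{Outgoing solutions}
\label{SubsecOut}

Fix $R>2\fm$, and put
\[
  Z_j(\sigma)=-\frac{\Delta H_j'}{H_j}\Big|_{r=R},\qquad\eta_j(\sigma)=\frac1{H_j(R;\sigma)} .
\]
We first prove estimates which are uniform in $j$.

\begin{lemma}
\label{LemmaUnif}
The following hold for small $\sigma>0$, uniformly in $j$.
\begin{enumerate}
\item We have $H_j(R)\neq0$, $\Re Z_j\geq c(\ell+1)$, and $|Z_j|\leq C(\ell+1)$.
\item For each $N$ there is $\ell_0$ such that for $\ell\geq\ell_0$,
\[
  \eta_j=O(\ell^{-N}\sigma^N),\qquad Z_j=\sum_{p<N}Z_{j,p}\,\sigma^p+O(\ell\sigma^N),\qquad Z_{j,p}=O(\ell).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
On $r\geq R$ we have $\Delta-\fa^2\geq cr^2$. The coefficient on the right of \eqref{EqODE} therefore has real part at least $\ell(\ell+1)-\fa^2m^2/\Delta\geq c\ell^2$. Integration by parts gives
\[
  -\Re(\Delta H_j'\overline{H_j})(R)\geq\int_R^\infty\bigl(\Delta|H_j'|^2+c\ell^2|H_j|^2\bigr)dr\geq c'(\ell+1)|H_j(R)|^2 .
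\]
The integral is positive, so $H_j(R)\neq0$. The same argument at larger radii shows that $|H_j|$ decreases. The equation and interpolation then bound $|H_j'(R)|$ by $C(\ell+1)|H_j(R)|$. This proves (1).

Let $\varrho=r_*-r_*(R)+1$, and let $\psi$ be the multiple of $(r^2+\fa^2)^{1/2}H_j$ with $\psi|_{\varrho=1}=1$. It solves
\[
  \pa_\varrho^2\psi=W\psi,\qquad W=\sigma^2+\frac{\Delta E_j+4i\fm\fa mr\sigma-\fa^2m^2}{(r^2+\fa^2)^2}+O(r^{-3}),
\]
where the last term is independent of $j$ and $\sigma$. For large $\ell$, we have $\Re W\geq\sigma^2+\mu^2\varrho^{-2}$ with $\mu=c\ell$. Since $\pa_\varrho^2|\psi|\geq(\Re W)|\psi|$, the maximum principle gives $|\psi|\leq\varrho^{1/2}K_\mu(\sigma\varrho)/K_\mu(\sigma)$, with $K_\mu$ the Macdonald function. Let $\varrho\to\infty$ and use $K_\mu(\sigma)\geq\frac12\Gamma(\mu)(2/\sigma)^\mu e^{-\sigma}$. We get $|\eta_j|\leq C\sigma^{\mu-1/2}/\Gamma(\mu)$, which implies the claim for $\eta_j$.

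If $b>0$ and $b(b+1)\leq\mu^2/2$, then $\varrho^{-b}$ is a barrier. Namely, for $|F|\leq\varrho^{-b-2}$, the decaying solution of $(W-\pa_\varrho^2)v=F$ with given $v(1)$ satisfies $|v|\leq(|v(1)|+2\mu^{-2})\varrho^{-b}$. This holds also at $\sigma=0$. By Lemma~\ref{LemmaSph}, each $\sigma$-derivative of $W$ of positive order is $O(\ell)$. For $\ell\geq\ell_0(N)$ we can thus solve order by order in $\sigma$, obtaining
\[
  \psi_p=O(\varrho^{2p-2N-2})\quad(p<N),\qquad\psi-\sum_{p<N}\sigma^p\psi_p=O(\sigma^N\varrho^{-2}),
\]
uniformly in $j$. As before, taking a derivative at $\varrho=1$ costs a factor $O(\ell)$.
\end{proof}

Next we find the exact dependence of $Z_j$ and $\eta_j$ on $L=\log\sigma$.

\begin{lemma}
\label{LemmaLog}
There are a meromorphic germ $\eta_j^0\neq0$ and holomorphic germs $Z_j^0,p_j,q_j$, with $p_j(0)=q_j(0)=0$ and $q_j\neq0$, such that
\begin{equation}
\label{EqLog}
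  \eta_j=\frac{e^{-\eps L}\eta_j^0}{D_j},\qquad Z_j=Z_j^0+\zeta_j,\qquad\zeta_j=\frac{q_j\sinh(\delta_jL)}{\delta_jD_j},
\end{equation}
where $D_j=\cosh(\delta_jL)+p_j\delta_j^{-1}\sinh(\delta_jL)$. The orders of $\eta_j^0$, $q_j$, and $p_j^2-\delta_j^2$ tend to infinity with $\ell$.
\end{lemma}
\begin{proof}
At $\sigma=0$ the monodromy is the identity. Indeed, \eqref{EqRec} then has a polynomial solution, and a solution which is $z^{-\ell-1}$ times a function holomorphic at infinity. So on Cauchy data $(H,-\Delta H')|_{r=R}$, the monodromy is $e^{2\pi i\sN(\sigma)}$, with $\sN$ holomorphic, $\sN(0)=0$, and $\sN^2=\delta_j^2$.

In the variable $\xi=\sigma r$, equation \eqref{EqODE} depends holomorphically on $\sigma$ near $0$ for $|\xi|\geq1$. So does its solution $\mathsf H\sim\xi^{-1-\eps}e^{-\xi}$, and $H_j=\sigma^{1+\eps}\mathsf H(\sigma r;\sigma)$. When $\sigma$ circles the origin, so does $\xi=\sigma R$. Hence the Cauchy data of $\sigma^{-\eps}H_j$ equal $e^{L\sN}v(\sigma)$, with $v$ single-valued. Written as a first order system in $r\pa_r$, the equation has bounded coefficients for $R\leq|r|\leq1/|\sigma|$. Thus $v$ grows at most polynomially as $\sigma\to0$, and is meromorphic.

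Since $e^{L\sN}\to1$ and $Z_j$ stays bounded as $\sigma\to0+$, we can write $v=(1,Z_j^0)/\eta_j^0$ with $Z_j^0$ holomorphic. In the basis $(1,Z_j^0)$, $(0,1)$, the trace-free matrix $\sN$ has a first column $(p_j,q_j)$. Then $q_j$ divides $p_j^2-\delta_j^2$. Now $e^{L\sN}=\cosh(\delta_jL)+\sN\delta_j^{-1}\sinh(\delta_jL)$ gives \eqref{EqLog}.

If $q_j=0$, then $H_j$ is an eigenvector of the monodromy. Its asymptotics are valid for $|\arg r|<3\pi/2$ \cite[Chapter~7]{Olver}. Comparing $\arg r=\pm\pi$ shows that the eigenvalue is $e^{-2\pi i\eps}$. Then $\delta_j=\pm\eps$, contradicting \eqref{EqDelta}. Finally, the term of $\zeta_j$ which is linear in $L$ is $q_jL$, and $\eta_j/\eta_j^0\to1$. So the claim about the orders follows from Lemma~\ref{LemmaUnif}(2).
\end{proof}

\section{Reconstruction from a late-time tail}
\label{SecR}

\begin{definition}
A source \emph{excites} the mode $j$ if the coefficient $c_j$ in \eqref{EqModes} does not vanish identically.
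\end{definition}

\begin{thm}
\label{ThmR}
Let $(M_k,g_k)$, $k=1,2$, be admissible, with sources $f_k$. Assume:
\begin{enumerate}
\item $f_1$ excites every mode;
\item \eqref{EqTail} holds for one oblique direction $\omega_0$.
\end{enumerate}
Then $(\fm_1,\fa_1)=(\fm_2,\fa_2)$, and there is an isometry $\Psi\colon(M_1,g_1)\to(M_2,g_2)$ of the form $\Psi(t,x)=(t+h(x),\Phi(x))$ which is the identity for large $r$. Moreover, $u_1=u_2$ for large $r$ and all $t$.
\end{thm}

Theorem~\ref{ThmIntro} follows from this and Proposition~\ref{PropFlash} below. The next example shows why the hypotheses are needed.

\begin{example}
\label{Ex}
Let $g_1$ be the Kerr metric on $X=\{r\geq3\fm\}$. In four dimensions, a metric is determined by the density $|\det g|^{1/2}g^{-1}$. Define $g_2$ by adding to this density a small term $b(r,\theta)\,\pa_\phi\otimes\pa_\phi$, where $b\geq0$ is a bump function supported away from the axis and the source. The operator $|\det g|^{1/2}\Box_g$ is unchanged on axisymmetric functions. But $|\det g|$ increases, so there is no isometry as in Theorem~\ref{ThmR}.

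For a flash on the axis, the two waves coincide, so assumption (1) cannot be dropped. If $\fa=0$, every flash lies on an axis of symmetry, so Theorem~\ref{ThmIntro} fails for Schwarzschild and Minkowski ends. For an arbitrary source, the two waves agree on the axis, so $\omega_0$ may not be a pole. Finally, an equatorial observer cannot distinguish a spacetime and its source from their mirror images.
\end{example}

We expand the signal at zero frequency in \S\ref{SubsecExp}, and separate its logarithms in \S\ref{SubsecSep}. We then recover the Kerr parameters in \S\ref{SubsecPar} and the metric in \S\ref{SubsecMet}.

\subsection{Low frequency expansion}
\label{SubsecExp}

Fix an admissible spacetime and a source. Take $R>R_0$ such that the source lies in $r<R$, and let $X_R=X\cap\{r\leq R\}$. Since $\pa_t$ is timelike, the operator $\hat\Box(\sigma)=e^{-\sigma t}\Box_ge^{\sigma t}$ on $X_R$ is elliptic. At $\sigma=0$ it is in divergence form with a positive definite coefficient matrix. Its Dirichlet problem is thus uniquely solvable near $\sigma=0$, and depends meromorphically on $\sigma\in\C$.

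Let $\tilde\Lambda(\sigma)$ map $v|_{r=R}$ to $\Delta\pa_rv|_{r=R}$, where $\hat\Box(\sigma)v=0$ and $v|_{\pa X}=0$. By Green's formula, $\tilde\Lambda(0)\geq0$ on $L^2(\Sph^2)$. Let $v_f$ solve $\hat\Box(\sigma)v_f=\hat f$ with $v_f|_{\pa X_R}=0$. Put
\[
  \Lambda=\cU^{-1}\tilde\Lambda\,\cU,\qquad F=-\cU^{-1}(\Delta\pa_rv_f|_{r=R}),\qquad\varphi=\cU^{-1}(\hat u|_{r=R}).
\]
Both $\Lambda\colon H^{1/2}\to H^{-1/2}$ and $F\in H^{-1/2}$ are holomorphic near $\sigma=0$. We take components in the basis $(Y_j)$, and let $Z$ be the diagonal operator with entries $Z_j$. Matching normal derivatives at $r=R$ in \eqref{EqModes} gives
\begin{equation}
\label{EqMatch}
  (\Lambda+Z)\varphi=F,\qquad c_j=\eta_j\varphi_j,\qquad\hat\cR(\sigma,\omega_0)=\sum_jS_j(\omega_0)\,\eta_j\varphi_j .
\end{equation}

By Lemma~\ref{LemmaUnif}(1), $\Lambda+Z$ is uniformly coercive on $H^{1/2}$ for small $\sigma>0$. By Lemmas~\ref{LemmaUnif}(2) and~\ref{LemmaLog}, $Z$ has an asymptotic expansion in powers of $\sigma$ in operator norm. Its coefficients are polynomials in $L$, and the leading one is independent of $L$. The same then holds for
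\[
  G=(\Lambda+Z)^{-1}\quad\text{and}\quad\varphi=GF .
\]
Since $S_j(\omega_0)=O((\ell+1)^2)$, Lemma~\ref{LemmaUnif}(2) allows us to expand the last sum in \eqref{EqMatch} term by term.

Unless stated otherwise, we now regard $\eta_j,\zeta_j,\varphi_j,G_{jl}$ as formal expansions. They lie in the integral domain $\C[L]((\sigma))$, in which infinite sums are taken $\sigma$-adically.

\subsection{Independent logarithms}
\label{SubsecSep}

For an additive subgroup $\Gamma\subset\sigma\C[[\sigma]]$, let $\mathcal G$ be the ring of sums $\sum_{\gamma\in\Gamma}a_\gamma[\gamma]$, with $[\gamma][\gamma']=[\gamma+\gamma']$. Here $a_\gamma\in\C((\sigma))$, and for each $N$ only finitely many $a_\gamma$ have order less than $N$.

\begin{lemma}
\label{LemmaInj}
The homomorphism $\mathcal G\to\C[L]((\sigma))$, $[\gamma]\mapsto e^{\gamma L}$, is injective.
\end{lemma}
\begin{proof}
Suppose $\sum a_\gamma e^{\gamma L}=0$. After a translation in $\Gamma$, it suffices to show $a_0=0$. We claim that for all $p\geq1$,
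\[
  \sum_{\ord\gamma\geq p}a_\gamma\gamma^n=0\qquad\text{for all}\ n\geq0 .
\]
For $p=1$, take the coefficient of $L^n$. If the claim holds for $p$, then $\sum_{\ord\gamma\geq p}a_\gamma\gamma^n\Pi(\gamma/\sigma^p)=0$ for every complex polynomial $\Pi$. Given $N$, choose $\Pi$ equal to $1$ to high order at $0$, and vanishing to high order at the finitely many non-zero values $(\gamma/\sigma^p)|_{\sigma=0}$ with $\ord a_\gamma<N$. This proves the claim for $p+1$ modulo $\sigma^N$, hence exactly. Now take $n=0$ and let $p\to\infty$.
\end{proof}

Consider one or two spacetimes with sources, labelled by $k$, with a common radius $R$. Given a germ $\delta'$ and a new variable $T$, the \emph{shift at $\delta'$} is the following operation. For all $(k,l)$ with $\delta_l^k=\delta'$, we replace $\delta'L$ by $\delta'(L+T)$ in \eqref{EqLog}. We then recompute $\varphi^k$ formally from \eqref{EqMatch}. Since $\pa_L\zeta_l=q_l/D_l^2$, the shift at $\delta_l$ satisfies
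\begin{equation}
\label{EqShift}
  \pa_T\varphi_j|_{T=0}=-G_{jl}\,q_lD_l^{-2}\,\varphi_l .
\end{equation}

\begin{prop}
\label{PropSep}
Suppose $\sum_{k,j}a_j^k\eta_j^k\varphi_j^k\in\C[[\sigma]]$, where $a_j^k\in\C[[\sigma]]$. Then for every germ $\delta$ and every $\fm>0$,
\[
  \sum_{(k,j)\colon\delta_j^k=\delta,\ \fm_k=\fm}a_j^k\eta_j^k\varphi_j^k=0,
\]
and this identity remains true after any shift.
\end{prop}
\begin{proof}
Let $\Gamma$ be generated by all $\delta_j^k$ and all $\eps_k=2\fm_k\sigma$. By Proposition~\ref{PropInd}, and since $\ord\delta_j^k=2$, it is the direct sum of the group generated by the $\eps_k$ and of the groups $\Z\delta$, one for each distinct exponent $\delta$.

We lift the hypothesis to $\mathcal G$, working with one spacetime at a time. The series $D_j$ lifts to
\[
  \tfrac12(1+p_j/\delta_j)[\delta_j]+\tfrac12(1-p_j/\delta_j)[-\delta_j].
\]
By Lemma~\ref{LemmaLog}, there is a finite set $J$ of modes outside of which $p_j/\delta_j=\pm1+O(\sigma)$ and $\ord q_j\geq3$. For $j\notin J$, the lift of $D_j$ is invertible by a geometric series. So $\eta_j$ and $\zeta_j$ lift to elements whose orders tend to infinity, and the lift of $\zeta_j$ has positive order.

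Let $G'$ be defined like $G$, but with $\zeta_j$ replaced by $0$ for $j\in J$. By the Neumann series in the remaining $\zeta_j$, the entries of $G'$ and $G'F$ lift to elements of order $\geq0$. We have
\[
  \varphi_l=(G'F)_l-\sum_{j\in J}G'_{lj}\zeta_j\varphi_j\qquad\text{for all}\ l .
\]
For $l\in J$ this is a finite linear system, which we solve by Cramer's rule. Consequently, after multiplication by the product over $k$ of
\begin{equation}
\label{EqDen}
  \det\bigl(1+(G'_{lj}\zeta_j)_{l,j\in J}\bigr)\prod_{j\in J}D_j^2,
\end{equation}
both sides of the hypothesis lift to $\mathcal G$. By Lemma~\ref{LemmaInj}, the lifts are equal.

Let $\chi\colon\Gamma\to\C\setminus\{0\}$ be a character with $\chi(\delta_j^k)=\pm1$ for all $k,j$, and let $\pi\colon\Gamma\to\Z\delta'$ be the projection. Apply the homomorphism
\[
  \mathcal G\to\C[L,T]((\sigma)),\qquad[\gamma]\mapsto\chi(\gamma)e^{\gamma L+\pi(\gamma)T}.
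\]
It performs the shift at $\delta'$. The signs cancel in $\zeta_j^k$, and hence in $\varphi^k$, while $\eta_j^k$ acquires the factor $\chi(\delta_j^k-\eps_k)$. The image of \eqref{EqDen} is $\pm1+O(\sigma)$, so we may divide by it. Thus the shifted sum
\[
  \sum_{k,j}\chi(\delta_j^k-\eps_k)\,a_j^k\eta_j^k\varphi_j^k
\]
is independent of $\chi$. Changing only the sign of $\chi(\delta)$ isolates the terms with $\delta_j^k=\delta$. Taking $\chi(\eps_k)=e^{t\fm_k}$ and varying $t\in\R$ separates the masses.
\end{proof}

As a first application, we show that an excited mode is visible in the expansion.

\begin{lemma}
\label{LemmaFlat}
If the expansion of $\varphi_j$ is zero, then $F_j$ vanishes identically, and the mode $j$ is not excited.
\end{lemma}
\begin{proof}
Let $J_0$ be the set of such modes and $J_1$ its complement. For $j\in J_0$, apply Proposition~\ref{PropSep} to the identity $\eta_j\varphi_j=0$. By \eqref{EqShift} and $q_l\neq0$, we get $G_{jl}=0$ for all $l\in J_1$. So $G$ is block triangular. The diagonal blocks of its leading coefficient are coercive, hence invertible, so $\Lambda+Z$ is block triangular as well. Therefore $\Lambda_{jl}=0$ and $F_j=0$ for $j\in J_0$, $l\in J_1$.

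Since $\Lambda$ and $F$ are holomorphic, these identities hold for actual small $\sigma>0$. The $J_0$ part of the actual solution $\varphi$ then solves a homogeneous coercive equation, and so vanishes.
\end{proof}

\subsection{Mass and angular momentum}
\label{SubsecPar}

We now prove Theorem~\ref{ThmR}. By \eqref{EqTail}, the Laplace transform of $(\cR_1-\cR_2)(\cdot,\omega_0)$ is smooth up to $\sigma=0$. Hence
\[
  \sum_jS_j^1(\omega_0)\eta_j^1\varphi_j^1-\sum_jS_j^2(\omega_0)\eta_j^2\varphi_j^2\in\C[[\sigma]],
\]
and Proposition~\ref{PropSep} applies. No term of the first sum is zero, by Lemmas~\ref{LemmaSph}(2) and~\ref{LemmaFlat}, and these terms have distinct exponents. Each must therefore be cancelled by a term of the second sum with the same mass and the same exponent. In particular $\fm_1=\fm_2$, and $\delta^1_{(1,1)}=\delta^2_{(\ell,m)}$ for some mode $(\ell,m)$. By \eqref{EqDelta}, this forces $\ell=1$ and $\fa_1=m\fa_2$. Since $|m|\leq1$, we get $\fa_1=\fa_2$.

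\subsection{Metric}
\label{SubsecMet}

The two spacetimes now share $S_j$, $\delta_j$, $\eta_j$, and $Z_j$. Proposition~\ref{PropSep} gives $\varphi_j^1=\varphi_j^2$ for all $j$, also after the shift at any $\delta_l$. Since $q_l\varphi_l^1\neq0$, formula \eqref{EqShift} implies $G^1_{jl}=G^2_{jl}$ for all $j,l$. Thus
\[
  \Lambda_1=\Lambda_2,\qquad F_1=F_2,
\]
as formal series, and hence as holomorphic functions near $\sigma=0$. By \eqref{EqMatch}, $\hat u_1=\hat u_2$ in $r\geq R$ for small $\sigma>0$. So $u_1=u_2$ there.

By meromorphic continuation, $\tilde\Lambda_1(\sigma)=\tilde\Lambda_2(\sigma)$ for all $\sigma$. Inverting the Laplace transform, we find that the two wave equations have the same Dirichlet-to-Neumann map on $\R\times\{r=R\}$. We use the following result, which is based on Belishev's boundary control method and Tataru's unique continuation theorem.

\begin{thm}[{Eskin \cite[Theorem~2.3]{Eskin}}]
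Let $\Omega_1,\Omega_2$ be domains obtained from a smooth bounded simply connected domain $\Omega_0\subset\R^n$ by removing finitely many disjoint smooth compact obstacles. Let $g_k$ be smooth $t$-independent Lorentzian metrics on $\R\times\overline{\Omega_k}$ for which $dt$ and $\pa_t$ are timelike. Impose Dirichlet conditions on the obstacles, and suppose that the Dirichlet-to-Neumann maps of $\Box_{g_k}$ agree on $\R\times\pa\Omega_0$. Then there is an isometry $(t,x)\mapsto(t+h(x),\Phi(x))$, where $\Phi\colon\overline{\Omega_1}\to\overline{\Omega_2}$ is a diffeomorphism, with $h=0$ and $\Phi=\mathrm{id}$ on $\pa\Omega_0$.
\end{thm}

We apply this with $\Omega_0=\{r<R\}$. The isometry preserves the geodesics normal to $\R\times\pa\Omega_0$, and $g_1=g_2$ near this hypersurface. So it is the identity near $r=R$, and extends by the identity to $r\geq R$. This completes the proof of Theorem~\ref{ThmR}.

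\subsection{Flashes}

It remains to verify assumption (1) of Theorem~\ref{ThmR} for flashes.

\begin{prop}
\label{PropFlash}
Let $(M,g)$ be admissible. A flash at $q$ excites every mode if $|q|>R_0$ and $q/|q|$ is oblique. The same is true for almost every $q\in X^\circ$.
\end{prop}
\begin{proof}
Let $q$ be as in the first statement, and suppose that $j$ is not excited. By Lemma~\ref{LemmaFlat}, $F_j$ vanishes identically for every choice of $R>|q|$. By Green's formula, $F_j(\sigma)$ is a non-zero multiple of $\hat\chi(\sigma)v_R(q)$. Here $v_R$ solves the transposed equation of $\hat\Box(\sigma)$ on $X_R$, with boundary values $\overline{S_j}$ at $r=R$ and $0$ on $\pa X$. For $\sigma>0$ in a small interval which is independent of $R\in(|q|,|q|+1)$, elliptic estimates bound $v_R$ in $C^1$ uniformly in $R$. Letting $R\to|q|$ gives $\hat\chi(\sigma)\overline{S_j(q/|q|;\sigma)}=0$ on this interval. This contradicts Lemma~\ref{LemmaSph}(2).

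For the second statement, fix $R$ and $j$, and let $q$ vary in the interior of $X_R$. The leading coefficient of $G$ is invertible. So, by Green's formula, the coefficient of $\sigma^0$ in $\varphi_j/\hat\chi$ is a non-zero multiple of $v(q)$, for a non-trivial solution $v$ of $\hat\Box(0)v=0$ which is independent of $q$. By strong unique continuation, the zero set of $v$ has measure zero. Now take the union over all $j$ and all large integers $R$.
\end{proof}

\begin{thebibliography}{ISTU26}

\bibitem[AM69]{AM} M.~F. Atiyah and I.~G. Macdonald. \emph{Introduction to commutative algebra}. Addison-Wesley, 1969.

\bibitem[CKO16]{CKO} M.~Casals, C.~Kavanagh, and A.~C. Ottewill. High-order tail in Kerr spacetime. arXiv:1608.05392.

\bibitem[Esk08]{Eskin} G.~Eskin. Optical Aharonov--Bohm effect: an inverse hyperbolic problems approach. \emph{Comm. Math. Phys.} 284 (2008). arXiv:0707.2835.

\bibitem[FK20]{FK} A.~Feizmohammadi and Y.~Kian. Global recovery of a time-dependent coefficient for the wave equation from a single measurement. arXiv:2002.11598.

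\bibitem[FK25]{FKr} A.~Feizmohammadi and K.~Krupchyk. Inverse spectral problems with sparse data and applications to passive imaging on manifolds. Preprint, 2025.

\bibitem[FKU24]{FKU} A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann. Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds. Preprint, 2024.

\bibitem[HLO10]{HLO} T.~Helin, M.~Lassas, and L.~Oksanen. An inverse problem for the wave equation with one measurement and the pseudorandom noise. arXiv:1011.2527.

\bibitem[Hin22]{Hintz} P.~Hintz. A sharp version of Price's law for wave decay on asymptotically flat spacetimes. \emph{Comm. Math. Phys.} 389 (2022).

\bibitem[HU17]{HU} P.~Hintz and G.~Uhlmann. Reconstruction of Lorentzian manifolds from boundary light observation sets. arXiv:1705.01215.

\bibitem[ISTU26]{ISTU} J.~Ilmavirta, T.~Saksala, A.~Tarikere, and G.~Uhlmann. Determination of wave speed from point sources. arXiv:2609.06225.

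\bibitem[KL25]{KL} Y.~Kian and H.~Liu. Uniqueness and stability in determining the wave equation from a single passive boundary measurement. arXiv:2507.10012.

\bibitem[KLU18]{KLU} Y.~Kurylev, M.~Lassas, and G.~Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. \emph{Invent. Math.} 212 (2018).

\bibitem[Lea86]{Leaver} E.~W. Leaver. Solutions to a generalized spheroidal wave equation. \emph{J. Math. Phys.} 27 (1986).

\bibitem[MST96]{MST} S.~Mano, H.~Suzuki, and E.~Takasugi. Analytic solutions of the Teukolsky equation and their low frequency expansions. arXiv:gr-qc/9603020.

\bibitem[Nas24]{Nasipak} Z.~Nasipak. Connecting scattering, monodromy, and MST's renormalized angular momentum for the Teukolsky equation in Kerr spacetime. arXiv:2412.06503.

\bibitem[ORS26]{ORS} L.~Oksanen, Rakesh, and M.~Salo. Semiglobal uniqueness for the Lorentzian Calder\'on problem. arXiv:2608.13116.

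\bibitem[Olv74]{Olver} F.~W.~J. Olver. \emph{Asymptotics and special functions}. Academic Press, 1974.

\bibitem[Pri72]{Price} R.~H. Price. Nonspherical perturbations of relativistic gravitational collapse. I. \emph{Phys. Rev. D} 5 (1972).

\bibitem[RS20]{RS} Rakesh and M.~Salo. The fixed angle scattering problem and wave equation inverse problems with two measurements. \emph{Inverse Problems} 36 (2020).

\bibitem[UW23]{UW} G.~Uhlmann and Y.~Wang. Recovery of black hole mass from a single quasinormal mode. \emph{Comm. Math. Phys.} 401 (2023).

\bibitem[Vas17]{Vashisth} M.~Vashisth. An inverse problem for the wave equation with source and receiver at distinct points. arXiv:1706.00681.

\end{thebibliography}

\end{document}
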